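\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Icon}{\text{-}\mathbf{Icon}}
\newcommand{\kIcon}[1]{\text{-}#1\mathbf{Icon}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\nCat}{n\text{-}\mathbf{Cat}}
\newcommand{\wCat}{\mathrm{Cat}_\omega}
\newcommand{\PT}{\mathrm{Psh}(\Theta)}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\Oplax}{Oplax}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\cosk}{cosk}
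\newcommand{\demph}[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{Iterated icons in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng and Gurski showed that the categories weakly enriched in a symmetric monoidal bicategory form another symmetric monoidal bicategory, with icons as 2-cells, and conjectured that the same holds in every dimension. We prove this for $(n+1)$-categories, $(\infty,n+1)$-categories and $(\infty,\infty)$-categories. More generally an $\EE_{k+1}$-monoidal base gives an $\EE_k$-monoidal totality, and we show that this is sharp throughout the unstable range. We prove their further conjecture that the $k$-degenerate objects of the $k$-fold iterate form the $(n+1)$-category of $k$-tuply monoidal $n$-categories. Finally we identify the higher cells of this iterate among oplax transformations with identity components, and show that it reaches all weak $(n+k)$-categories precisely when $k\leq 2$.
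\end{abstract}

\section*{Introduction}

In this paper we extend the icon construction of Cheng and Gurski \cite{CG} from bicategories to higher categories of every dimension. The motivation comes from the Periodic Table \cite{BD}, according to which an $(n+k)$-category with a single cell in each dimension below $k$ amounts to an $n$-category with $k$ compatible monoidal structures. As a statement about totalities this needs care, since one side naturally has dimension $n+k+1$ and the other has dimension $n+1$.

For $n=k=1$ the remedy is Lack's 2-category of bicategories, weak functors and icons \cite{Lack}. An icon is an oplax transformation from which the components at objects have been removed, and icons between one-object bicategories are monoidal transformations. Cheng and Gurski enrich this idea in a monoidal bicategory $\cB$ to obtain a bicategory $\cB\Icon$; see also \cite{Shu}. Their main theorem \cite[Theorem 3.8]{CG} is that $\cB\Icon$ is symmetric monoidal whenever $\cB$ is. They can therefore iterate, and this treats the column $n=1$ of the table. For the other columns they make four conjectures \cite[4.7, 4.8, 4.10, 4.11]{CG}, which we summarise as follows.
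\begin{itemize}
\item Each symmetric monoidal $(n+1)$-category $\cE$ has a symmetric monoidal $(n+1)$-category $\cE\Icon$ of weakly enriched categories, whose higher cells behave like icons.
\item Applying this $k$ times to $\nCat$ gives a symmetric monoidal $(n+1)$-category $\cE_{n,k}$.
\item The weak monoids in $\cE$ form a symmetric monoidal $(n+1)$-category $\Mon(\cE)$.
\item The $k$-degenerate objects of $\cE_{n,k}$ span an $(n+1)$-category $\cJ_{n,k}$ equivalent to the $k$-fold iterate $k\Mon(\nCat)$.
\end{itemize}

We prove all four. The conjectures do not specify a definition of weak $n$-category. We use the homotopical one that has since become standard, given by Rezk's $\Theta$-spaces or equivalently by iterated complete Segal spaces, and we make no claim about algebraic definitions in higher dimensions. Our main theorem (Theorem~\ref{main}) needs neither symmetry nor finite dimension, and gives the following structures.
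\[\begin{array}{ccc}
\cE & \longmapsto & \cE\Icon\\[4pt]
\text{monoidal $(n+1)$-category} && \text{$(n+1)$-category}\\
\text{$\EE_{k+1}$-monoidal} && \text{$\EE_k$-monoidal}\\
\text{symmetric monoidal} && \text{symmetric monoidal}
\end{array}\]
The statement about degeneracy is Theorem~\ref{degen}, which holds over an arbitrary base. We then answer three questions that go beyond the conjectures.
\begin{itemize}
\item The middle row of the table cannot be improved for any $1\leq k\leq n+1$, while for larger $k$ it coincides with the last row (Theorem~\ref{sharp}).
\item The higher cells of $\cE_{n,k}$ are exactly the oplax transformations, modifications and so on that are trivial on cells of dimension less than $k$ and pseudonatural on the $k$-fold homs (Theorem~\ref{oplax}).
\item The ``slightly strict'' $(n+k)$-categories that form the objects of $\cE_{n,k}$ include all weak $(n+k)$-categories, up to equivalence, if and only if $k\leq2$ (Theorem~\ref{strict}).
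\end{itemize}

The closest earlier work is that of Gepner and Haugseng \cite{GH,Hau3}, on which we build. They construct the $(\infty,1)$-category of categories enriched in a monoidal $(\infty,1)$-category, together with its tensor product, and prove delooping and stabilisation theorems at that level. This provides the objects, 1-cells and invertible higher cells of $\cE\Icon$; our task is to supply the non-invertible ones. In dimension two, Stenzel \cite{St2} has established the shift from $\EE_{k+1}$ to $\EE_k$ for pseudomonoids, extending the result of Joyal and Street in dimension one \cite{JS}. Carissimi \cite{Car} constructs the tensor product of enriched bicategories over a braided base, and Cheng and Corner \cite{CC} iterate a version of the 2-dimensional construction with strict functors. For Theorem~\ref{oplax} we use results on the Gray tensor product due to Campion \cite{Cam} and to Gepner and Heine \cite{GHe}.

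Our approach is to record $\cE$ by a family of monoidal $(\infty,1)$-categories $\cE[\theta]$, one for each pasting shape $\theta$. The morphisms of $\cE[\theta]$ are the $\theta$-shaped diagrams in the homs of $\cE$. This is the familiar device by which a simplicial category is viewed as a simplicial object in categories. An enriched functor over $\cE[\theta]$ is then a $\theta$-shaped diagram of icons, and reassembling these gives $\cE\Icon$.

In Section~\ref{enr} we recall weak enrichment and give a formula for spaces of enriched functors. In Section~\ref{back} we recall what we need about higher categories, and explain how to take them apart and reassemble them. In Section~\ref{icons} we construct $\cE\Icon$ and prove the main theorem and its sharpness. Section~\ref{iter} deals with the iterates.

\section{Weak enrichment}\label{enr}

In this section we recall enrichment in a monoidal $\infty$-category, and make the one calculation that we will use repeatedly. By an $\infty$-category we always mean an $(\infty,1)$-category. We write $\cS$ for the $\infty$-category of spaces and $D^\simeq$ for the space of objects of $D$. Monoidal functors are strong unless called lax. Bases of enrichment may be large, and we enlarge the universe without comment.

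Finite-product-preserving functors between cartesian monoidal $\infty$-categories, and natural transformations between them, are symmetric monoidal in an essentially unique way \cite[2.4.1.8]{HA}. Any lax symmetric monoidal structure on such a functor $\Phi$ is this one. Indeed, by naturality and the unit axiom, the composites of $\Phi A\times\Phi B\to\Phi(A\times B)$ with the maps to $\Phi A$ and $\Phi B$ are the projections, so the structure is strong.

\begin{definition}[\cite{GH}]
For a space $S$, let $\Delta^{\rm op}_S\to\Delta^{\rm op}$ be the left fibration with fibre $S^{m+1}$ over $[m]$. Let $V^\otimes\to\Delta^{\rm op}$ be a monoidal $\infty$-category. A \demph{$V$-algebroid} with space of objects $S$ is a functor $\Delta^{\rm op}_S\to V^\otimes$ over $\Delta^{\rm op}$ that preserves inert morphisms. Such functors, with natural transformations over $\Delta^{\rm op}$, form the fibres of a cartesian fibration
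\[\ob\colon\bA(V)\longrightarrow\cS.\]
A \demph{weak $V$-category} is an algebroid whose space of objects is a set. These span a full subcategory $\bC(V)\subseteq\bA(V)$.
\end{definition}

Note that no completeness condition is imposed, so an equivalence in $\bC(V)$ is bijective on objects, as it is in Lack's 2-category. We use the following facts; see \cite[\S\S4.2--4.3]{GH} and \cite[\S\S2, 3, 5]{Hau3}.
\begin{itemize}
\item[(A1)] $\bA$ is a lax symmetric monoidal functor from monoidal $\infty$-categories to $\infty$-categories, both with the cartesian product. The map $\bA(V)\times\bA(V')\to\bA(V\times V')$ sends $(X,Y)$ to an algebroid with objects $\ob X\times\ob Y$ and homs $(X(x,x'),Y(y,y'))$. This structure therefore restricts to $\bC$, and to the one-object part of $\bC$, which is $\Alg_{\EE_1}$.
\item[(A2)] $\bA$ acts 2-functorially on monoidal natural transformations, so it takes monoidal adjunctions to adjunctions. If $V$ has limits of some shape then so does $\bA(V)$, and they are computed on objects and on homs. In particular $\bA(V)$ is cartesian monoidal if $V$ is.
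\item[(A3)] The fibre of $\bC(V)$ over a set $S$ is $\Alg_{\cO_S}(V)$. Here $\cO_S$ is the non-symmetric operad with colours $S\times S$ and one operation $((s_0,s_1),\dots,(s_{m-1},s_m))\to(s_0,s_m)$ for each sequence $s_0,\dots,s_m$. If $V$ is an ordinary category then $\bC(V)$ is the ordinary category of $V$-categories.
\end{itemize}

For an $\infty$-operad $\cO$, an $(\cO\otimes\EE_1)$-algebra is an $\cO$-algebra in monoids. We have $\EE_k\otimes\EE_1\simeq\EE_{k+1}$ by additivity \cite[5.1.2.2]{HA}, and $\EE_\infty\otimes\EE_1\simeq\EE_\infty$. So by (A1) the iterates $\bA^k(V)$ and $\bC^k(V)$ exist when $V$ is $\EE_k$-monoidal. For $k\geq1$ the functor $V\to1$ induces the \demph{skeleton}
\[\sk\colon\bA^k(V)\longrightarrow\bA^k(1).\]
For $k=1$ this is $\ob$. By (A3), $\bC^k(1)$ is the ordinary category of strict $(k-1)$-categories. An object $X$ of $\bA^k(V)$ has a \demph{$k$-fold hom} $X(a,b)\in V$ for each parallel pair $a,b$ of $(k-1)$-cells of its skeleton. Given $f\colon\sk X\to\sk Y$, we write $\Map(X,Y)_f$ for the fibre of $\Map(X,Y)\to\Map(\sk X,\sk Y)$ over $f$.

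\begin{lemma}\label{formula}
Let $V$ be $\EE_k$-monoidal and $X,Y\in\bA^k(V)$. Then $\Map(X,Y)_f$ is an iterated limit of spaces
\[\Map_V\bigl(A,Y(fa,fb)\bigr),\]
where each $A$ is an object of $V$ equipped with a morphism to $X(a,b)$. The projection of $F\colon X\to Y$ to such a space is the composite $A\to X(a,b)\to Y(fa,fb)$. The shapes of the limits depend only on $\sk X$, and the objects $A$ only on $X$. The description is natural in $Y$ and under $\EE_k$-monoidal functors out of $V$.
\end{lemma}

\begin{proof}
First let $k=1$ and $S=\ob X$. The space in question consists of the natural transformations $X\Rightarrow f^*Y$ over $\Delta^{\rm op}$. By the end formula \cite[Proposition 5.1]{GHN} it is a limit over the twisted arrow category of $\Delta^{\rm op}_S$. The term at $u\colon\sigma\to\tau$ is the space of morphisms $X(\sigma)\to f^*Y(\tau)$ of $V^\otimes$ lying over the image of $u$ in $\Delta^{\rm op}$, and $F$ projects to $F_\tau\circ X(u)$. This term is a finite product of spaces
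\[\Map_V\bigl(X(x_0,x_1)\otimes\dots\otimes X(x_{m-1},x_m),\,Y(fx_0,fx_m)\bigr),\qquad m\geq0,\]
and $X(u)$ supplies the morphism $c$ from the tensor product to $X(x_0,x_m)$. All of this is natural as stated.

For $k>1$, apply the case $k=1$ to the monoidal functor $\bA^{k-1}(V)\to\bA^{k-1}(1)$ and take fibres over $f$. This exhibits $\Map(X,Y)_f$ as a limit of finite products of spaces $\Map(X',Y(fx_0,fx_m))_{f\circ\sk c}$, where $c\colon X'\to X(x_0,x_m)$ is a morphism of $\bA^{k-1}(V)$. Now use induction.
\end{proof}

\begin{corollary}\label{mono}
\begin{enumerate}
\item A fully faithful $\EE_k$-monoidal functor $V\to V'$ induces a fully faithful functor $\bA^k(V)\to\bA^k(V')$. Its image consists of the objects whose $k$-fold homs lie in $V$.
\item Let $g\colon Y\to Y'$ in $\bA^k(V)$ be a monomorphism on $k$-fold homs. Then $\Map(X,Y)_f\to\Map(X,Y')_{\sk g\circ f}$ is the inclusion of the components consisting of those morphisms whose action on each $X(a,b)$ factors through $Y(fa,fb)$. In particular it is an equivalence if $g$ is an equivalence on $k$-fold homs.
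\end{enumerate}
\end{corollary}

\begin{proof}
A limit of equivalences is an equivalence. A limit of inclusions of components is an inclusion of components, and a point lies in its image when all its projections do. Apply these observations to Lemma~\ref{formula}. The description of the image in (1) is immediate from the definition of algebroid.
\end{proof}

\section{Background on higher categories}\label{back}

In this section we fix our notion of higher category, and show how to pass between a higher category and a diagram of $\infty$-categories.

Let $\Theta$ be Joyal's category of pasting shapes, $*$ its terminal object, and $\PT$ the $\infty$-category of presheaves of spaces on $\Theta$. For $\theta\in\Theta$ let $[m]_\theta\in\Theta$ have objects $0,\dots,m$, with hom $\theta^{j-i}$ from $i$ to $j\geq i$. Thus $[1]_\theta$ is the suspension $\Sigma\theta$. An \demph{$\omega$-category}, or $(\infty,\infty)$-category, is a presheaf satisfying Rezk's Segal and completeness conditions \cite{Rezk2}. These form a presentable, cartesian closed $\infty$-category $\wCat$ with internal hom $\Fun$. An \demph{$(\infty,n)$-category} is an $\omega$-category whose $n$-fold homs are spaces, and it is an \demph{$n$-category} if they are sets. We use two standard facts.
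\begin{itemize}
\item[(H1)] The $\omega$-categories, the $(\infty,n)$-categories and the $n$-categories are each the local objects in $\PT$ for a set of maps between connected presheaves; see \cite{Rezk2} and \cite[\S2]{Cam}. So each class is closed under limits and coproducts in $\PT$.
\item[(H2)] Call a simplicial object $N_\bullet$ of $\PT$ a \demph{$\PT$-category} if $N_0$ is a constant presheaf, each $N_\bullet(\theta)$ is a Segal space, and $N_\bullet(*)$ is complete. Its homs are the fibres of $N_1\to N_0\times N_0$. The formula $N_mD(\theta)=\Map([m]_\theta,D)$ identifies $\wCat$ with the $\infty$-category of $\PT$-categories whose homs are $\omega$-categories. See \cite{BR,Hau2} for finite dimensions; the general case is the limit of these.
\end{itemize}

\begin{definition}
Let $\cE$ be a $\PT$-category and $w\in\PT$. Applying $\Map(w,-)$ to the homs of $\cE$ gives a Segal space, and we write $\cE[w]$ for its completion. Thus $\cE[w]$ is an $\infty$-category with
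\[\Map_{\cE[w]}(A,B)=\Map(w,\cE(A,B)).\]
In particular $\cE[*]$ is the underlying $\infty$-category of $\cE$. We write $\cE[-]$ for the resulting diagram indexed by $\Theta^{\rm op}$.

Conversely, let $D$ be any diagram of $\infty$-categories indexed by $\Theta^{\rm op}$. Using the functors $D_*\to D_\theta$, define a $\PT$-category $\langle D\rangle$ by
\[N_m\langle D\rangle(\theta)=\Map([m],D_\theta)\times_{(D_\theta^\simeq)^{m+1}}(D_*^\simeq)^{m+1}.\]
It has underlying $\infty$-category $D_*$ and homs $\langle D\rangle(x,y)(\theta)=\Map_{D_\theta}(x,y)$.
\end{definition}

Call a map of diagrams $D\to D'$ a \demph{local equivalence} if it is fully faithful at every $\theta$ and an equivalence at $*$.

\begin{lemma}\label{assemble}
The functor $\cE\mapsto\cE[w]$ preserves finite products. The functor $\langle-\rangle$ preserves limits and inverts local equivalences. There are a natural equivalence $\cE\simeq\langle\cE[-]\rangle$ and a natural local equivalence $\langle D\rangle[-]\to D$.
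\end{lemma}

\begin{proof}
Completion of Segal spaces preserves finite products, and the map to the completion is fully faithful and essentially surjective \cite{Rezk1}. This gives the first claim, and shows that the natural map $\cE\to\langle\cE[-]\rangle$ is an equivalence on objects and on homs. The claims about $\langle-\rangle$ follow from its formula. Finally the projection $N_\bullet\langle D\rangle(\theta)\to\Map([\bullet],D_\theta)$ is a fully faithful map to a complete Segal space, and is an equivalence for $\theta=*$.
\end{proof}

For a one-coloured $\infty$-operad $\cO$, an \demph{$\cO$-monoidal $\omega$-category} is an $\cO$-algebra in $(\wCat,\times)$. Monoidal means $\EE_1$-monoidal and symmetric monoidal means $\EE_\infty$-monoidal. For the relation with the algebraic notions of monoidal, braided, sylleptic and symmetric monoidal bicategory, see \cite{St1}. By Lemma~\ref{assemble}, if $\cE$ is $\cO$-monoidal then $\cE[-]$ is a diagram of $\cO$-monoidal $\infty$-categories.

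We also need the totality of algebras in $\cE$. It is determined by the requirement that a diagram of algebras be the same as an algebra in diagrams.

\begin{definition}
Let $\cE$ be monoidal and $\cP$ a non-symmetric $\infty$-operad, or let both be symmetric. The $\omega$-category $\cat{Alg}_\cP(\cE)$ is defined by
\[\Map(w,\cat{Alg}_\cP(\cE))\simeq\Alg_\cP\bigl(\Fun(w,\cE)[*]\bigr)^\simeq,\qquad w\in\wCat.\]
It exists because the right-hand side takes colimits in $w$ to limits. We put $\Mon(\cE)=\cat{Alg}_{\EE_1}(\cE)$.
\end{definition}

\begin{proposition}\label{alg}
There is an equivalence $\cat{Alg}_\cP(\cE)\simeq\langle\Alg_\cP(\cE[-])\rangle$, natural in $\cE$.
\end{proposition}

\begin{proof}
We first show that for any $\omega$-category $\cE$,
\begin{equation}\label{strings}
\Fun([m]_\theta,\cE)[*]\;\simeq\;\Fun([m],\cE[\theta])\times_{\cE[\theta]^{m+1}}\cE[*]^{m+1}
\end{equation}
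naturally in $[m]$, $\theta$ and $\cE$. In presheaves on $\Delta\times\Theta$, let $T$ be the pushout of
\[\Delta^m\times\theta\longleftarrow\{0,\dots,m\}\times\theta\longrightarrow\{0,\dots,m\}.\]
The identity of $[m]_\theta$ induces a natural map $T\to N_\bullet[m]_\theta$. This is invertible for $m\leq1$, since a functor $[p]_{\theta'}\to\Sigma\theta$ is either constant or given by a surjection $[p]\to[1]$ and a map $\theta'\to\theta$. Restriction along it gives a map from $\Map([p]\times[m]_\theta,\cE)$ to
\[\Map(\Delta^p\times T,N_\bullet\cE)=\Map(\Delta^p\times\Delta^m,N_\bullet\cE(\theta))\times_{N_p\cE(\theta)^{m+1}}N_p\cE(*)^{m+1}.\]
In this pullback we may replace $N_\bullet\cE(\theta)$ by its completion, because the map to the completion is fully faithful and $\Delta^p\times\{0,\dots,m\}$ contains every vertex of $\Delta^p\times\Delta^m$. Letting $p$ vary, we get a natural functor from left to right in \eqref{strings} which is an equivalence for $m\leq1$. Both sides satisfy the Segal condition in $m$, so it is always an equivalence.

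Both sides of \eqref{strings} preserve finite products in $\cE$, so the equivalence respects monoidal structures. Now apply $\Alg_\cP(-)^\simeq$. The left side becomes $N_m\cat{Alg}_\cP(\cE)(\theta)$. Since $\Alg_\cP$ commutes with limits and with $\Fun([m],-)$, the right side becomes $N_m\langle\Alg_\cP(\cE[-])\rangle(\theta)$.
\end{proof}

\section{Higher icons}\label{icons}

In this section we construct $\cE\Icon$ for a monoidal $\omega$-category $\cE$. We first show that it is a higher category of the right dimension and describe its cells. We then give it its monoidal structure.

\begin{definition}
A \demph{weak $\cE$-category} is a weak $\cE[*]$-category, and
\[\cE\Icon=\bigl\langle\bC(\cE[-])\bigr\rangle.\]
Its objects are weak $\cE$-categories and its 1-cells are their functors. We call its higher cells \demph{$\cE$-icons}.
\end{definition}

\begin{proposition}\label{dimension}
$\cE\Icon$ is an $\omega$-category. If $\cE$ is an $(n+1)$-category, or an $(\infty,n+1)$-category, where $n\geq0$, then so is $\cE\Icon$.
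\end{proposition}

\begin{proof}
By (H2) we need only examine the homs. The functions $f\colon\ob X\to\ob Y$ form a set, so in $\PT$ we have
\[\cE\Icon(X,Y)=\coprod_f\cE\Icon(X,Y)_f,\]
where the summand indexed by $f$ is $\theta\mapsto\Map_{\bC(\cE[\theta])}(X,Y)_f$. Lemma~\ref{formula} is natural in the base, so this summand is an iterated limit of presheaves
\[\theta\longmapsto\Map_{\cE[\theta]}(A,Y(fa,fb))\]
with $A$ an object of $\cE$. Such a presheaf is just $\cE(A,Y(fa,fb))$. Thus the homs of $\cE\Icon$ are built from homs of $\cE$ by limits and coproducts, and (H1) applies.
\end{proof}

\begin{proposition}\label{cells}
The fibre of $\ob\colon\cE\Icon\to\cat{Set}$ over $S$ is $\cat{Alg}_{\cO_S}(\cE)$. So a diagram of shape $w$ in this fibre is the same as a weak $\Fun(w,\cE)$-category with object set $S$. Moreover $\cE\Icon(X,Y)_f$ is the hom from $X$ to $f^*Y$ in the fibre over $\ob X$.
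\end{proposition}

\begin{proof}
The functor $\ob$ is obtained by applying $\langle-\rangle$ to the map from $\bC(\cE[-])$ to the constant diagram at $\cat{Set}$. As $\langle-\rangle$ preserves fibres, the first claim follows from (A3) and Proposition~\ref{alg}. The last claim holds because $f^*Y\to Y$ is cartesian over $f$ in every $\bC(\cE[\theta])$.
\end{proof}

Taking $w$ to be the $j$-globe, we see that a $j$-cell of $\cE\Icon$ consists of a $j$-cell of $\cE$ for each pair of objects, together with invertible constraints. The components at single objects that a transformation or modification would have are absent. This is the behaviour asked for in \cite[Conjecture 4.7]{CG}.

\begin{theorem}\label{main}
The construction $\cE\mapsto\cE\Icon$ is a lax symmetric monoidal functor from monoidal $\omega$-categories to $\omega$-categories. Hence if $\cE$ is $(\cO\otimes\EE_1)$-monoidal then $\cE\Icon$ is $\cO$-monoidal. In particular:
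\begin{enumerate}
\item if $\cE$ is $\EE_{k+1}$-monoidal then $\cE\Icon$ is $\EE_k$-monoidal;
\item if $\cE$ is a symmetric monoidal $(n+1)$-category, $(\infty,n+1)$-category or $\omega$-category, then so is $\cE\Icon$.
\end{enumerate}
The tensor product has $\ob(X\otimes Y)=\ob X\times\ob Y$ and homs $X(x,x')\otimes Y(y,y')$.
\end{theorem}

\begin{proof}
The construction is the composite of three functors:
\[\cE\longmapsto\cE[-],\qquad D\longmapsto\bC\circ D,\qquad D\longmapsto\langle D\rangle.\]
The first and last preserve finite products by Lemma~\ref{assemble}, so they are symmetric monoidal. The second is lax symmetric monoidal by (A1), applied at each $\theta$. By Proposition~\ref{dimension} the composite lands in $\wCat$, a full subcategory of the $\PT$-categories that is closed under products. A lax symmetric monoidal functor preserves $\cO$-algebras, and an $(\cO\otimes\EE_1)$-monoidal $\omega$-category is an $\cO$-algebra in monoidal $\omega$-categories. For (1) take $\cO=\EE_k$. For (2) take $\cO=\EE_\infty$ and use Proposition~\ref{dimension}. The tensor product is the composite
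\[\cE\Icon\times\cE\Icon\longrightarrow(\cE\times\cE)\Icon\longrightarrow\cE\Icon,\]
so its description follows from (A1).
\end{proof}

We now check that in dimension two our definitions give the structures of \cite{CG}.

\begin{proposition}\label{two}
Let $V$ be a monoidal $\infty$-category with 1-truncated mapping spaces, and $S$ a set. The space of weak $V$-categories with object set $S$ is equivalent to the space of the following data: hom-objects, composition and identity morphisms, and invertible associativity and unit 2-cells satisfying the pentagon and triangle axioms.
\end{proposition}

\begin{proof}
Build a non-symmetric topological operad $\cP_S$ with colours $S\times S$ by freely attaching 0-cells for composition and identities, 1-cells for the associativity and unit constraints, and 2-cells for the two axioms. Its algebras in $V$ are the stated data. The fundamental groupoid functor preserves products and cell attachments, so it takes $\cP_S$ to the operad in groupoids with the same presentation. By coherence for bicategories \cite{MP}, the groupoids of operations of the latter are contractible where $\cO_S$ has an operation and empty elsewhere. So $\cP_S\to\cO_S$ becomes an equivalence on 1-truncating the spaces of operations, and the two operads have the same algebras in $V$.
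\end{proof}

\begin{example}
Let $\cE$ be a monoidal 2-category, and apply Propositions~\ref{cells} and~\ref{two} with $V=\Fun(w,\cE)[*]$.
\begin{itemize}
\item For $w=*$ we get the weak $\cE$-categories of \cite[Definition 3.2]{CG}.
\item For $w=[1]$ the hom-objects are 1-cells $F_{ab}$, and composition and identities are squares filled by invertible 2-cells $\phi^F$. The constraints of the source and target must form 2-cells of $\Fun(w,\cE)$, and this gives the three axioms for a weak functor.
\item For the 2-globe the hom-objects are 2-cells $\alpha_{ab}\colon F_{ab}\Rightarrow G_{ab}$. The pairs $(\phi^F,\phi^G)$ must form morphisms of $\Fun(w,\cE)$, and this gives the two axioms for an icon.
\end{itemize}
Composites are obtained by restricting along maps in $\Theta$, that is, by composing components and pasting constraints. So we recover the bicategory of \cite{CG}, and Theorem~\ref{main} gives it the same tensor product. We will not need, and do not carry out, a cell-by-cell comparison of the constraints of the two symmetric monoidal structures.
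\end{example}

Joyal and Street \cite{JS} observed that a braiding on the base does not induce one on enriched categories. The next result shows that a degree is lost in every case that stabilisation permits.

\begin{theorem}\label{sharp}
If $1\leq k\leq n+1$, there is an $\EE_{k+1}$-monoidal $(n+1)$-category $\cE$ for which the $\EE_k$-monoidal structure on $\cE\Icon$ does not extend to an $\EE_{k+1}$-monoidal structure. If $k\geq n+2$, it always extends to a symmetric monoidal structure.
\end{theorem}

\begin{proof}
If $k\geq n+2$ then $\cE$ is symmetric monoidal by the stabilisation theorem \cite[\S6]{GH}, and Theorem~\ref{main} applies.

For the first claim, let $G$ be a grouplike monoidal $\infty$-groupoid, and let $\bC^+(G)\subseteq\bC(G)$ be spanned by the non-empty weak $G$-categories. Since $G^\otimes\to\Delta^{\rm op}$ is a left fibration, the fibre of $\bC^+(G)$ over a set $S\neq\emptyset$ is the space of simplicial maps from $S^{\bullet+1}$ to the bar construction of $G$. These simplicial spaces are the \v Cech nerves of $S\to*$ and $*\to BG$. The \v Cech nerve is an equivalence from effective epimorphisms to groupoid objects \cite[\S6.2.3]{HTT}. So $\bC^+(G)$ is the $\infty$-category of triples consisting of a point $b\in BG$, a non-empty set $S$, and a map from $S$ to the space of paths from the base point to $b$. The fibre of $\bC^+(G)\to BG$ over $b$ is non-empty and has binary coproducts, so it is weakly contractible. Writing $\|-\|$ for the classifying space, we obtain a natural equivalence
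\[\|\bC^+(G)\|\simeq BG.\]
The left side is lax symmetric monoidal in $G$ by (A1), and the right side preserves finite products. So the equivalence is symmetric monoidal, by the remark at the start of Section~\ref{enr}.

Now let $Z$ be the $(2k+1)$-type of $S^{k+1}\vee S^{k+1}$ and put $\cE=\Omega^{k+1}Z$. This is an $\EE_{k+1}$-monoidal $k$-groupoid, hence an $(n+1)$-category. We have just shown that $\|\bC^+(\cE)\|\simeq\Omega^kZ$ as $\EE_k$-spaces. Suppose that the structure on $\cE\Icon$ extends. The extension restricts to $\bC^+(\cE)$, as non-empty categories include the unit and are closed under tensor product. So the $\EE_k$-structure on the connected space $\Omega^kZ$ extends to an $\EE_{k+1}$-structure, and its $k$-fold delooping $Z$ is a loop space. This is impossible, because the Whitehead product of the two spheres is non-zero in $\pi_{2k+1}Z$.
\end{proof}

\section{Iterated higher icons}\label{iter}

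We can now iterate the construction. After describing the iterates directly, we identify their degenerate objects. We then compare their cells, and finally their objects, with those of fully weak higher category theory.

\subsection{Iteration}

\begin{definition}
Let $\cE$ be $\EE_r$-monoidal, where $r\leq\infty$. For finite $k\leq r$ define $\EE_{r-k}$-monoidal $\omega$-categories by
\[\begin{array}{ll}
\cE\kIcon{0}=\cE, & \cE\kIcon{k}=\bigl(\cE\kIcon{(k-1)}\bigr)\Icon,\\[3pt]
0\Mon(\cE)=\cE, & k\Mon(\cE)=\Mon\bigl((k-1)\Mon(\cE)\bigr).
\end{array}\]
The first line uses Theorem~\ref{main}, and the second uses the fact that $\Mon$ preserves finite products.
\end{definition}

The main example is as follows. Let $\cW$ be the $\omega$-category of $\omega$-categories, with homs $\Fun(A,B)$. Each $\cW[w]$ has finite products, which are preserved as $w$ varies, so $\cW\simeq\langle\cW[-]\rangle$ is symmetric monoidal. The $n$-categories span a full symmetric monoidal sub-$(n+1)$-category $\nCat$. Thus
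\[\cE_{n,k}=(\nCat)\kIcon{k}\]
is a symmetric monoidal $(n+1)$-category, as required by \cite[Conjecture 4.8]{CG}.

\begin{proposition}\label{iterate}
There is an $\EE_{r-k}$-monoidal equivalence $\cE\kIcon{k}\simeq\langle\bC^k(\cE[-])\rangle$. For $k\geq1$, the hom from $X$ to $Y$ is a coproduct over the strict functors $f\colon\sk X\to\sk Y$, whose summands satisfy
\[\Map\bigl(w,\cE\kIcon{k}(X,Y)_f\bigr)\simeq\Map_{\bC^k(\cE[w])}(X,Y)_f\]
naturally in $w\in\PT$.
\end{proposition}

\begin{proof}
Use induction on $k$, and put $D=\bC^{k-1}(\cE[-])$. The local equivalence $\langle D\rangle[-]\to D$ of Lemma~\ref{assemble} respects monoidal structures, being a natural map between product-preserving functors of $D$. By Corollary~\ref{mono}(1) it remains a local equivalence after applying $\bC$. Hence $\langle D\rangle\Icon\simeq\langle\bC\circ D\rangle$, which is the first claim. It gives the coproduct decomposition, and the formula for $w\in\Theta$. Both sides of the formula take colimits in $w$ to limits, the right side by Lemma~\ref{formula}, so it holds for all $w$.
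\end{proof}

In particular $\cE_{n,k}$ is a full sub-$\omega$-category of $\cW\kIcon{k}$, by Corollary~\ref{mono}(1).

\subsection{Degeneracy}

Every object of $\cE$ counts as 0-degenerate. An object of $\cE\kIcon{k}$ is \demph{$k$-degenerate} if it has one object and its only hom is $(k-1)$-degenerate. Write $\cJ_k(\cE)$ for the full sub-$\omega$-category of these, so that $\cJ_{n,k}=\cJ_k(\nCat)$.

\begin{theorem}\label{degen}
Let $\cE$ be $\EE_r$-monoidal and $k\leq r$. There is a fully faithful $\EE_{r-k}$-monoidal functor $k\Mon(\cE)\to\cE\kIcon{k}$ with image $\cJ_k(\cE)$. If $\cE$ is symmetric monoidal and $k\geq1$, then also $k\Mon(\cE)\simeq\cat{Alg}_{\EE_k}(\cE)$. In particular there are equivalences of symmetric monoidal $(n+1)$-categories
\[\cJ_{n,k}\;\simeq\;k\Mon(\nCat)\;\simeq\;\cat{Alg}_{\EE_k}(\nCat).\]
For $k\geq n+2$ this is the $(n+1)$-category $\cat{Alg}_{\EE_\infty}(\nCat)$ of symmetric monoidal $n$-categories.
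\end{theorem}

\begin{proof}
The inclusion $\Alg_{\EE_1}\to\bC$ is a transformation of lax symmetric monoidal functors. By Proposition~\ref{alg} it induces such a transformation $\Mon(\cE)\to\cE\Icon$, which is fully faithful with image the one-object categories. As $\Mon$ preserves finite products, its lax monoidal structure is the canonical one. This is the case $k=1$. For the inductive step take the composite
\[\Mon\bigl((k-1)\Mon(\cE)\bigr)\longrightarrow\Mon\bigl(\cE\kIcon{(k-1)}\bigr)\longrightarrow\cE\kIcon{k}.\]
By Proposition~\ref{alg} and Corollary~\ref{mono}(1) the first functor is fully faithful, and its image consists of the monoids whose underlying object is $(k-1)$-degenerate. This proves the first claim. By Proposition~\ref{dimension}, it follows that $k\Mon(\cE)$ is an $(n+1)$-category if $\cE$ is.

Let $\cE$ be symmetric monoidal. The proof of Proposition~\ref{iterate} applies with $\Alg_{\EE_1}$ in place of $\bC$. Together with additivity and Proposition~\ref{alg} it gives
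\[k\Mon(\cE)\simeq\bigl\langle(\Alg_{\EE_1})^k(\cE[-])\bigr\rangle\simeq\bigl\langle\Alg_{\EE_k}(\cE[-])\bigr\rangle\simeq\cat{Alg}_{\EE_k}(\cE).\]
These are natural equivalences between product-preserving functors of $\cE$, so they are symmetric monoidal. Finally, if $\cE$ is an $(n+1)$-category then each $\cE[\theta]$ has $n$-truncated mapping spaces. Hence $\Alg_{\EE_\infty}(\cE[\theta])\to\Alg_{\EE_k}(\cE[\theta])$ is an equivalence for $k\geq n+2$, by \cite[5.1.1.7]{HA}.
\end{proof}

This proves \cite[Conjectures 4.10 and 4.11]{CG}.

\subsection{Identity components}

We now show that the cells of $\cE_{n,k}$ deserve their name, by comparing them with oplax transformations. We first explain how an object of $\cE_{n,k}$ gives an $(n+k)$-category.

As $\wCat$ is cartesian, an algebroid in it is the same as a functor $\Delta^{\rm op}_S\to\wCat$ satisfying the Segal condition. An $\omega$-category $D$ gives an algebroid $ND$ with objects $D^\simeq$, whose values are the fibres of $N_mD\to(D^\simeq)^{m+1}$. The functor $N\colon\wCat\to\bA(\wCat)$ is fully faithful and has a left adjoint $L$, the completion. This preserves finite products and inverts the fully faithful and essentially surjective functors, and the unit of the adjunction is such a functor \cite{GH,Hau1,Hau3}. Iterating with (A2) gives an adjunction
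\[|-|\colon\bA^k(\wCat)\rightleftarrows\wCat\colon N^k,\]
where $N^k=\bA(N^{k-1})\circ N$ and $|-|=L\circ\bA(|-|)$. Its unit is an equivalence on $k$-fold homs. We call $|X|$ the \demph{realisation} of $X$; for $X\in\cE_{n,k}$ it is an $(n+k)$-category.

The functor $\ob\colon\bA(\wCat)\to\cS$ has the product-preserving left adjoint $S\mapsto NS$. So $\sk=\bA^{k-1}(\ob)$ has a left adjoint $\iota$. We put $X_{<k}=|\iota\sk X|$, which is the skeleton regarded as a weak higher category. The counit gives a functor $X_{<k}\to|X|$.

We need three facts about the Gray tensor product $\boxtimes$, for which we follow the conventions of \cite{GHe}.
\begin{itemize}
\item[(G1)] It is a biclosed monoidal structure on $\wCat$ with unit $*$ \cite[Theorem A]{Cam}. We write
\[\Map(A,\Oplax(B,D))\simeq\Map(A\boxtimes B,D)\simeq\Map(B,\Lax(A,D)).\]
\item[(G2)] The suspension $\Sigma A$ is naturally the pushout of $A\boxtimes[1]\leftarrow A\boxtimes\{0,1\}\to\{0,1\}$. See \cite[Lemma 3.8]{Cam}, \cite[Lemma 2.5.1]{Mas} and \cite[\S1.4]{GHe}.
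\item[(G3)] The canonical functor $A\boxtimes B\to A\times B$ is an epimorphism \cite[Theorem 4.1.10]{GHe}. So $\Fun(B,D)\to\Oplax(B,D)$ and $\Fun(A,D)\to\Lax(A,D)$ are monomorphisms.
\end{itemize}
Write $P_w=\Fun(w,-)$ and $Q_w=\Lax(w,-)$. Both preserve limits, so we can apply them to the homs of an algebroid.

\begin{lemma}\label{nerve}
Naturally in $[m]\in\Delta$ and $D\in\wCat$,
\[N_mD\simeq\Oplax([m],D)\times_{D^{m+1}}(D^\simeq)^{m+1}.\]
\end{lemma}

\begin{proof}
Let $K(m,\theta)$ be the pushout of $\theta\boxtimes[m]\leftarrow\theta\boxtimes\{0,\dots,m\}\to\{0,\dots,m\}$. The value of the right side at $\theta$ is $\Map(K(m,\theta),D)$. So we must show that $K(m,\theta)\simeq[m]_\theta$ naturally on $\Delta\times\Theta$.

Since $\theta\boxtimes-$ preserves colimits, $K(m,\theta)$ consists of $m$ copies of $K(1,\theta)$ glued end to end. Thus (G2) gives equivalences $K(m,\theta)\simeq[m]_\theta$ that are natural in $\theta$ and compatible with the inclusions of the vertices and of the edges $(i-1,i)$. Mapping spaces between objects of $\Theta$ are discrete. Naturality is therefore a property, which we may check for one morphism $\phi$ of $\Delta$ at a time, and on one edge at a time.

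It holds if $\phi$ sends each such edge to an edge or a vertex. This leaves the map $\phi\colon[1]\to[m]$ with image $\{0,m\}$. Here $K(\phi,\theta)$ becomes an endpoint-preserving functor $\Sigma\theta\to[m]_\theta$, that is, a map $\theta\to\theta^m$, and we need this to be the diagonal. Its $i$th component is obtained by composing with the map induced by $s_i\colon[m]\to[1]$, which collapses all edges but the $i$th. Naturality holds for $s_i$, and $s_i\phi$ is the identity. So each component is the identity.
\end{proof}

\begin{lemma}\label{gamma}
For $k\geq1$ there is a morphism
\[\gamma^k\colon\bA^k(Q_w)(N^kD)\longrightarrow N^k(Q_wD),\]
natural in the $\omega$-categories $w$ and $D$, which is an equivalence on $k$-fold homs and is the identity for $w=*$.
\end{lemma}

\begin{proof}
Let $c\colon D\to Q_wD$ be induced by $w\to*$. By Lemma~\ref{nerve}, the value of $ND$ at $(x_0,\dots,x_m)\in\Delta^{\rm op}_{D^\simeq}$ is the fibre of $\Oplax([m],D)\to\Oplax(\{0,\dots,m\},D)$ over that point. Associativity of $\boxtimes$ gives
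\[Q_w\Oplax(B,D)\simeq\Oplax(B,Q_wD)\]
naturally in $w$, $B$ and $D$, since both sides represent $A\mapsto\Map(w\boxtimes A\boxtimes B,D)$. As $Q_w$ preserves fibres, we get
\[Q_w\bigl(ND(x_0,\dots,x_m)\bigr)\simeq N(Q_wD)(cx_0,\dots,cx_m)\]
naturally in all variables. In other words $\bA(Q_w)(ND)\simeq c^*N(Q_wD)$, and $\gamma^1$ is the cartesian morphism over $c$. For $k>1$ take the composite
\[\bA\bigl(\bA^{k-1}(Q_w)N^{k-1}\bigr)N\longrightarrow\bA(N^{k-1})\bA(Q_w)N\longrightarrow\bA(N^{k-1})NQ_w\]
of the maps induced by $\gamma^{k-1}$ and $\gamma^1$.
\end{proof}

Let $X,Y\in\bC^k(\wCat)$ with $k\geq1$. A strict functor $f\colon\sk X\to\sk Y$ gives a functor $\bar f\colon X_{<k}\to Y_{<k}\to|Y|$. Define $\Oplax_f(X,Y)$ to be the fibre over $\bar f$ of
\[\Oplax(|X|,|Y|)\longrightarrow\Oplax(X_{<k},|Y|).\]
Its objects are the functors extending $\bar f$. Its higher cells are the oplax transformations, modifications and so on, equipped with a trivialisation on the cells of dimension less than $k$.

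\begin{theorem}\label{oplax}
Passing to $k$-fold homs gives functors
\[r_{ab}\colon\Oplax_f(X,Y)\longrightarrow\Oplax\bigl(X(a,b),Y(fa,fb)\bigr),\]
and $\cW\kIcon{k}(X,Y)_f$ is equivalent to the sub-$\omega$-category of $\Oplax_f(X,Y)$ consisting of the cells that every $r_{ab}$ sends into $\Fun(X(a,b),Y(fa,fb))$. In particular this describes the homs of $\cE_{n,k}$.
\end{theorem}

\begin{proof}
Write $H=\cW\kIcon{k}(X,Y)_f$, and $H'$ for the stated sub-$\omega$-category. We compute the functors that they represent. Consider
\[g\colon\bA^k(Q_w)Y\longrightarrow\bA^k(Q_w)(N^k|Y|)\xrightarrow{\ \gamma^k\ }N^k(Q_w|Y|).\]
This is an equivalence on $k$-fold homs, and its source has skeleton $\sk Y$. By naturality along $w\to*$, the map $\sk g$ is the skeleton of $Y\to N^k|Y|\to N^k(Q_w|Y|)$, where the second map is $N^kc$. Corollary~\ref{mono}(2) and the adjunctions $|-|\dashv N^k$ and $\iota\dashv\sk$ therefore identify $\Map(X,\bA^k(Q_w)Y)_f$ with the fibre of
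\[\Map(|X|,Q_w|Y|)\longrightarrow\Map(X_{<k},Q_w|Y|)\]
over $c\bar f$. By (G1) this says that, naturally in $w$,
\begin{equation}\label{laxrep}
\Map(w,\Oplax_f(X,Y))\simeq\Map(X,\bA^k(Q_w)Y)_f.
\end{equation}
The action on the $k$-fold hom at $(a,b)$ maps the right side naturally to
\[\Map\bigl(X(a,b),Q_wY(fa,fb)\bigr)\simeq\Map\bigl(w,\Oplax(X(a,b),Y(fa,fb))\bigr),\]
and this defines $r_{ab}$. By (G3), the morphism $\bA^k(P_w)Y\to\bA^k(Q_w)Y$ is a monomorphism on $k$-fold homs. So by Corollary~\ref{mono}(2), the equivalence \eqref{laxrep} restricts to
\begin{equation}\label{psrep}
\Map(w,H')\simeq\Map(X,\bA^k(P_w)Y)_f.
\end{equation}

We turn to $H$. The functor $i_w\colon\wCat=\cW[*]\to\cW[w]$ is essentially surjective, and
\[\Map_{\cW[w]}(A,B)=\Map(w,\Fun(A,B))\simeq\Map(A,P_wB).\]
So $i_w$ has a right adjoint $R_w$ with $R_wi_w\simeq P_w$. Both adjoints preserve finite products. By (A2) we get an adjunction $\bA^k(i_w)\dashv\bA^k(R_w)$ over $\bA^k(1)$, and Proposition~\ref{iterate} gives
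\begin{equation}\label{iconrep}
\Map(w,H)\simeq\Map_{\bA^k(\cW[w])}(X,Y)_f\simeq\Map(X,\bA^k(P_w)Y)_f.
\end{equation}
For $u\colon w'\to w$, the equivalence $u^*i_w\simeq i_{w'}$ has a mate $R_w\to R_{w'}u^*$, which induces the restriction map $P_w\to P_{w'}$. A 2-functor preserves mates, so \eqref{iconrep} commutes up to homotopy with restriction along $u$.

Thus \eqref{psrep} and \eqref{iconrep} give bijections $\pi_0\Map(w,H)\cong\pi_0\Map(w,H')$ that are natural in $w$. The Yoneda lemma in the homotopy category of $\wCat$ gives $H\simeq H'$.
\end{proof}

\begin{remarks}
When $k=1$ and $X$ is a suspension, \eqref{laxrep} reduces to the oplax form of the suspension--hom adjunction of Gepner and Heine \cite[\S1.3]{GHe}.

Oplax transformations between functors of ordinary categories are natural, so for $n=1$ the condition on the $r_{ab}$ is automatic. For $k=1$ we then recover Lack's description of icons. For $k=2$ we find 2-cells of the kind that Garner and Gurski call ico-icons \cite{GG}.

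If $X$ and $Y$ are $k$-degenerate then $X_{<k}$ is a point. So Theorems~\ref{degen} and~\ref{oplax} identify the whole $n$-category of $\EE_k$-monoidal functors between two $\EE_k$-monoidal $n$-categories. It consists of the pointed functors between their $k$-fold deloopings, and the pointed oplax cells that are pseudonatural on the $k$-fold hom. This is a form of the delooping hypothesis of \cite{BS} that includes the non-invertible cells.
\end{remarks}

\subsection{Strictness}

The skeleton of an object of $\cE_{n,k}$ is a strict $(k-1)$-category. We finish by determining when this loses generality. The negative half adapts Simpson's argument that strict 3-groupoids do not model the 2-sphere \cite{Sim}.

\begin{theorem}\label{strict}
Let $n,k\geq1$. Every $(n+k)$-category is equivalent to the realisation of an object of $\cE_{n,k}$ if and only if $k\leq2$.
\end{theorem}

\begin{proof}
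Let $D$ be an $(n+k)$-category, and choose a set $S$ of objects meeting every equivalence class. If $k=1$, let $X$ be the restriction of $ND$ to $S$. Then $X\to ND$ is fully faithful and essentially surjective, so $|X|\simeq D$.

Let $k=2$. For each $x,y\in S$ choose a set of 1-cells meeting every equivalence class in $D(x,y)$, and let $C$ be the free category on the resulting graph. It is also the free $\infty$-category on that graph, so we have a functor $C\to D[*]$, that is, a morphism $C\to\sk N^2D$. The functor $1\to\wCat$ picking out the terminal object induces a right adjoint $\cosk$ to $\sk$. Form the pullback
\[X=N^2D\times_{\cosk\sk N^2D}\cosk C.\]
By (A2), $\sk X=C$ and $X\to N^2D$ is an equivalence on 2-fold homs. So $X\in\cE_{n,2}$. Each $X(x,y)\to N(D(x,y))$ is fully faithful and essentially surjective, whence $LX(x,y)\simeq D(x,y)$. Then $\bA(L)X\to ND$ is fully faithful and essentially surjective, and $|X|\simeq D$.

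Now let $k\geq3$, and let $D$ be the 3-type of $S^2$. This is a 3-groupoid, hence an $(n+k)$-category. Suppose that $D\simeq|X|$ with $X\in\cE_{n,k}$, and pick an object $x$ of $X$. The 2-fold hom $X(x,x)(1_x,1_x)$ is an object of $\cE_{n,k-2}$ with realisation $\Omega^2D$. As $k-2\geq1$, it has a set of objects, which maps onto $\pi_2D\cong\mathbb Z$. So a generator of $\pi_2D$ is represented by a 2-cell $\alpha\colon1_x\Rightarrow1_x$ of $\sk X$.

Let $B$ be the strict $(k-1)$-category with one object, one 1-cell, 2-cells $\mathbb N$, and only identities above. Since $\sk X$ is strict, $\alpha$ defines a strict functor $B\to\sk X$. This gives a functor $|\iota B|\to X_{<k}\to D$. As $D$ is a groupoid, this factors through the classifying space of $|\iota B|$, which is the double bar construction of $\mathbb N$, namely $K(\mathbb Z,2)$. Hence a map $S^2\to D$ generating $\pi_2D$ factors through $K(\mathbb Z,2)$. But such a map induces an isomorphism on $\pi_3$, and $\pi_3S^2\cong\mathbb Z$ whereas $\pi_3K(\mathbb Z,2)=0$.
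\end{proof}

In particular the 2-category $\cE_{1,2}=\cat{Icon}\Icon$ contains a model of every weak 3-category, but the next iterate $\cE_{1,3}$ already omits a 3-groupoid.

\end{document}
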